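# The 2n+1 problem for Baire measurable and continuous colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph generated by $n$ Borel functions on a Polish space has a Baire measurable coloring with $2n+1$ colors. This answers the Baire category half of a problem of Kechris and Marks, and the bound is optimal. One step of the proof follows the arrangement in shells that Buzyakova and Chigogidze used to color fixed-point free maps of Euclidean spaces. We also show that the continuous analogue fails: $n$ continuous fixed-point free self-maps of the Cantor space can require a superlinear number of closed colors.

## 1. Introduction

Functions $f_1,\dots,f_n:X\to X$ generate a digraph with an arc from $x$ to $f_i(x)$ whenever $f_i(x)\ne x$. A *coloring* of a digraph gives different colors to the two ends of each arc. With no regularity requirement, $2n+1$ colors suffice.

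Kechris, Solecki and Todorčević [KST] asked whether there is a Borel $(2n+1)$-coloring whenever the $f_i$ are Borel and some finite Borel coloring exists. Kechris and Marks [KM, Problem 5.14] asked whether measurable and Baire measurable $(2n+1)$-colorings always exist. Pelayo Gómez [PG] recently settled the measure half, and Bernshteyn, Hou, Shinko and Weilacher [BHSW] gave a shorter proof. Both proofs rest on the Borel–Cantelli lemma, and [PG] records the Baire half as open.

The best previous results on the Baire measurable chromatic number $\chi_{BM}$ are these.

* Miller [Mi] proved $\chi_{BM}\le 3^n$.
* Palamourdas [Pa] proved that a finite Borel chromatic number is at most $\binom{n+2}2$, and at most $5$ when $n=2$. Wang [Wa] improved the general bound to $O(n^{3/2})$. By Miller's theorem, these bounds apply on a comeager set.
* For locally finite graphs, a theorem of Conley and Miller [CM] gives $\chi_{BM}\le 4n+1$.
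* For bounded-to-one functions, Chen [Ch] obtained a Borel $(2n+1)$-coloring.

We prove the optimal bound with no restriction on in-degrees. The result holds for lists, and the out-degrees need not be bounded.

**Theorem A.** *Let $D$ be a Borel digraph on a Polish space $X$ in which every vertex $x$ has finite out-degree $d(x)$. Let $x\mapsto\Lambda(x)$ be a Borel assignment of finite subsets of $\mathbb N$. Suppose that either*

1. *$|\Lambda(x)|\ge 2d(x)+1$ for all $x$, or*
2. *$D$ has no directed cycle and $|\Lambda(x)|\ge d(x)+2$ for all $x$.*

*Then $D$ has a coloring $c$ with $c(x)\in\Lambda(x)$ for all $x$ that is Borel on a forward-invariant comeager Borel set. In particular, $c$ is Baire measurable.*

**Corollary.** *A digraph generated by $n\ge1$ Borel functions on a Polish space has $\chi_{BM}\le 2n+1$. If it has no directed cycle, then $\chi_{BM}\le n+2$. Both bounds are attained for every $n$.*

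Following [BC], a *closed color* for continuous maps $f_1,\dots,f_n$ is a closed set $F$ with $F\cap f_i(F)=\emptyset$ for all $i$. For one fixed-point free map, three closed colors cover the Cantor space (see [BC, Theorem 3.6]). For $n$ fixed-point free homeomorphisms of the Cantor space, greedy coloring shows that $2n+1$ suffice. For $n$ arbitrary maps we know of no previous lower bound above $2n+1$. We show that no linear upper bound holds.

**Theorem B.** *For every $C\ge1$ and all sufficiently large $n$, there are $n$ continuous fixed-point free self-maps of the Cantor space for which every cover by closed colors has more than $Cn$ members.*

The Borel question of [KST] lies between these two theorems, and we do not settle it.

**Method and credit.** Buzyakova and Chigogidze [BC, Theorem 2.6] cut Euclidean space into shells, using an exhaustion that grows so fast that the map cannot jump outward over a shell. They color the inward-moving part by recursion along a well-founded layering [BC, Lemma 2.4].

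Section 3 follows their arrangement in shells. A generic exhaustion by sets containing no long paths replaces the compact exhaustion. It is chosen by a Kuratowski–Ulam argument, as in [Mi, CM]. Each color is then forbidden on its own family of shells and placed elsewhere by well-founded recursion. Using a separate barrier for each color is an idea of Bowen and Weilacher [BW].

The final count is the kernel method of Bondy, Boppana and Siegel (see [AT]), applied to a digraph whose one-way arcs form no cycle, as in Duchet [Du]. We obtain that digraph by making a maximal packing of directed cycles two-way. This leaves a spare color at exactly the vertices that need one.

## 2. Conventions

A digraph $D$ on $X$ is an irreflexive relation, and $D(x)=\{y:(x,y)\in D\}$. Paths and cycles are directed and have no repeated vertices. Cycles of length two are allowed. A *ray* is an infinite path $x_0\to x_1\to\cdots$. A set $Y$ is *forward-invariant* if $D(y)\subseteq Y$ for all $y\in Y$.

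We use two standard theorems.

* **Lusin–Novikov** [Ke, 18.10]. The projection of a Borel relation with countable sections is Borel. Hence quantifying over the finite paths that start at a given vertex preserves Borelness.
* **Kuratowski–Ulam** [Ke, 8.41]. If all vertical sections of a Borel subset of a product of two Polish spaces are comeager, then comeager many horizontal sections are comeager.

Until the end of Section 4, $D$ and $X$ are as in Theorem A.

**Lemma 1.** *For every $\ell$ there is a Borel map $\kappa_\ell:X\to\mathbb N$ such that $\kappa_\ell(x)\ne\kappa_\ell(y)$ whenever $y\ne x$ is reachable from $x$ in at most $\ell$ steps.*

*Proof.* Fix a countable base $(O_i)$. Only finitely many points are reachable from $x$ in at most $\ell$ steps. Let $\kappa_\ell(x)$ be the least $i$ such that $O_i$ contains $x$ and no other such point. If $y$ is such a point and $\kappa_\ell(y)=\kappa_\ell(x)=i$, then $y\in O_i$, so $y=x$. ∎

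## 3. A generic exhaustion

Call a Borel set *small* if the paths contained in it have bounded length.

**Lemma 2.** *Every small set $A$ has small supersets $E_0(A),E_1(A),\dots$ such that each finite subset of $X$ is contained in one of them.*

*Proof.* Let $\ell$ be least such that every path in $A$ has at most $\ell$ vertices, and let $F$ be a fiber of $\kappa_{\ell+1}$. A path in $A\cup F$ has at most one vertex in $F$, because two consecutive such vertices would be at most $\ell+1$ steps apart. So the path has at most $2\ell+1$ vertices, and $A\cup F$ is small.

This gives countably many small supersets of $A$ that cover $X$. Iterating the operation finitely many times in all possible ways gives the required countable family. ∎

**Proposition 3.** *There are a forward-invariant comeager Borel set $Y$ and pairwise disjoint Borel sets $B_0,B_1,\dots$ such that every ray in $Y$ meets every $B_j$.*

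*Proof.* Fix $\pi:\mathbb N\to\mathbb N$ taking every value infinitely often. For $\omega\in\mathbb N^{\mathbb N}$, define small sets
$$A^\omega_0=\emptyset,\qquad A^\omega_{t+1}=E_{\omega(t)}(A^\omega_t).$$
Say that $\omega$ *encloses* $(y,j)$ if there is $t$ with $\pi(t)=j$ such that

* $y\in A^\omega_t$, and
* every finite path from $y$ whose vertices, except possibly the last, lie in $A^\omega_t$ ends in $A^\omega_{t+1}$.

For fixed $t$, these conditions are Borel in $y$ and depend only on $\omega(0),\dots,\omega(t)$. So enclosure is a Borel relation, and it is open in $\omega$.

For fixed $(y,j)$ it is also dense in $\omega$. Given a finite initial segment of $\omega$, extend it by one term so that the current set contains $y$. Extend it further to a length $t$ with $\pi(t)=j$. Since $A_t^\omega$ is small and out-degrees are finite, there are only finitely many paths of the kind described. Choose $\omega(t)$ so that $A^\omega_{t+1}$ contains all their endpoints.

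Now consider the pairs $(x,\omega)$ such that $\omega$ encloses $(y,j)$ for every $j$ and every $y$ reachable from $x$, including $y=x$. They form a Borel set. Its section at each $x$ is a countable intersection of dense open sets. By Kuratowski–Ulam, we can fix $\omega$ whose section $Y\subseteq X$ is comeager. This $Y$ is Borel and forward-invariant. Put
$$B_j=\bigcup_{\pi(t)=j}\bigl(A^\omega_{t+1}\setminus A^\omega_t\bigr).$$
These sets are pairwise disjoint.

Let a ray start at $y\in Y$, and let $t$ witness that $\omega$ encloses $(y,j)$. The ray must leave the small set $A^\omega_t$. Its first vertex outside that set lies in $A^\omega_{t+1}$, and hence in $B_j$. ∎

## 4. Proof of Theorem A

**Lemma 4.** *The arcs of $D$ can be partitioned into Borel sets $S$ and $P$ so that $P$ has no cycle and every vertex has equal in-degree and out-degree in $S$.*

*Proof.* The vertices of a cycle of length $\ell$ have distinct values of $\kappa_{2\ell}$. List these values in cyclic order, starting with the least, and call the list the *type* of the cycle.

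Two cycles of the same type that share a vertex are equal. Indeed, each vertex of the second is reachable from each vertex of the first in at most $2\ell$ steps, so vertices with the same value coincide.

Enumerate the countably many types. For each type in turn, select all cycles of that type that share no arc with a previously selected cycle. Each arc lies on finitely many cycles of a given length, so the set of arcs used is Borel at every stage.

The selected cycles form a maximal arc-disjoint family. Let $S$ be the set of their arcs, and let $P=D\setminus S$. By maximality, $P$ has no cycle. The in-degree and out-degree of $x$ in $S$ both equal the number of selected cycles through $x$. ∎

Put $p(x)=|P(x)|$ and $H=D\cup S^{-1}$. Each vertex $x$ has $d(x)-p(x)$ incoming arcs in $S$, so
$$|H(x)|\le 2d(x)-p(x). \tag{1}$$
If $D$ has no cycle, then $P=H=D$.

**Lemma 5.** *Let $Z$ be a Borel set containing no ray of $P$. There is a Borel set $I\subseteq Z$ that spans no arc of $D$ and meets $H(x)$ for every $x\in Z\setminus I$.*

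*Proof.* For $x\in Z$, let $\rho(x)$ be the maximum length of a $P$-path in $Z$ starting at $x$. This is finite by König's lemma, and $\rho$ is Borel. Since $P$ has no cycle, $\rho(y)>\rho(x)$ whenever $x,y\in Z$ and $(y,x)\in P$.

Process the vertices of $Z$ in the lexicographic order of the pairs $(\rho(x),\kappa_1(x))$. Put $x$ in $I$ exactly when no earlier member of $H(x)$ is in $I$. This recursion has countably many stages and each $H(x)$ is finite, so $I$ is Borel. By construction, $I$ meets $H(x)$ for all $x\in Z\setminus I$.

Suppose that $x,y\in Z$ are joined by an arc in some direction. Their $\kappa_1$-values differ, so one of them, say $y$, is earlier. Then $(y,x)\notin P$. Hence $(x,y)\in D$ or $(y,x)\in S$, and in both cases $y\in H(x)$. So $x$ and $y$ are not both in $I$. ∎

**Proof of Theorem A.** Take $Y$ and the sets $B_j$ from Proposition 3, and let
$$B'_j=\{x\in B_j:p(x)\ge1\}.$$
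Every vertex of a $P$-ray has $p\ge1$. So every $P$-ray in $Y$ meets every $B'_j$.

For $j=0,1,\dots$ in turn, let $Z_j$ be the set of still uncolored $x\in Y\setminus B'_j$ with $j\in\Lambda(x)$. This Borel set contains no $P$-ray. Apply Lemma 5 to $Z_j$, and give color $j$ to the resulting set. This produces a partial Borel coloring of $Y$ from the lists.

Suppose that $x\in Y$ is never colored. Whenever $x\in Z_j$, some member of $H(x)$ receives color $j$. The sets $B'_j$ are disjoint, and none contains $x$ if $p(x)=0$. Therefore
$$|H(x)|\ge|\Lambda(x)|-\min\{1,p(x)\}.$$
Under hypothesis 1, the right side is at least $2d(x)+1-p(x)$, contradicting (1). Under hypothesis 2, it is at least $d(x)+1$, contradicting $H=D$. So all of $Y$ is colored.

We extend the coloring to the meager set $X\setminus Y$ by compactness, as in [PG]. No arc leaves $Y$. For $x\notin Y$, remove from $\Lambda(x)$ the colors used on $D(x)\cap Y$, and put $d'(x)=|D(x)\setminus Y|$.

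* Under hypothesis 1, at least $2d'(x)+1$ colors remain. Every nonempty finite subdigraph has a vertex $x$ whose in-degree there is at most its out-degree there. This vertex has at most $2d'(x)$ neighbors there.
* Under hypothesis 2, more than $d'(x)$ colors remain. Every nonempty finite subdigraph has a vertex $x$ of in-degree zero. This vertex has at most $d'(x)$ neighbors there.

By induction, every finite subset of $X\setminus Y$ can be colored from the remaining lists. By Tychonoff's theorem, so can $X\setminus Y$. ∎

**Proof of the Corollary.** The upper bounds follow by taking constant lists. The maps $x\mapsto x+i$, for $1\le i\le n$, generate a complete graph on $\mathbb Z/(2n+1)\mathbb Z$. So the first bound is attained.

For the second, take the maps $x\mapsto x+i\vartheta$ on $\mathbb R/\mathbb Z$, with $\vartheta$ irrational and $1\le i\le n$. There is no directed cycle. Any $n+1$ consecutive points of an orbit form a clique, so an $(n+1)$-coloring is invariant under rotation by $(n+1)\vartheta$. If it is Baire measurable, the topological zero–one law [Ke, 8.46] makes one color class comeager. That class meets its translate by $\vartheta$, a contradiction. ∎

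## 5. Proof of Theorem B

### 5.1. The maps and a game

For $m\ge3$, let $X$ be the space of labelings $x$ of the finite words over $\{1,\dots,n\}$ by $\{1,\dots,m\}$ such that $x(wi)\ne x(w)$ for all $w$ and $i$. It is a Cantor space. The maps $f_i(x)(w)=x(iw)$ are continuous. They have no fixed points, since they change the root label.

A finite cover by closed colors yields a continuous coloring with no more colors. Indeed, for a closed color $F$, choose a clopen $O\supseteq F$ that misses every $f_i(F)$. Then $O\setminus\bigcup_i f_i^{-1}(O)$ is a clopen color containing $F$. Shrink the resulting clopen cover to a partition.

So fix a continuous coloring $c$ of $X$ with finite range $V$. Write $x|t$ for the restriction of $x$ to words of length less than $t$. A color $\alpha\in V$ is *alive for $x$ at time $t$* if $c(z)=\alpha$ for some $z$ with $z|t=x|t$. Let $\tau_x(\alpha)$ be the supremum of these times.

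Every color is alive at time $0$. By uniform continuity, $\tau_x(\alpha)=\infty$ exactly when $\alpha=c(x)$, and the finite values are uniformly bounded. In particular, there are only finitely many vectors $\tau_x$.

Consider the following game. We first choose a finite list of points of $X$, called *guards*, with repetitions allowed. An unknown point $y$ is then revealed. At step $t=0,1,\dots$ we see $y|(t+1)$, so we know which colors satisfy $\tau_y(\alpha)>t$. We may then *send* any guards not yet sent, each to a color that is alive for it at time $t$.

A guard *ends on* the color to which it is sent. A guard $x$ that is never sent ends on $c(x)$.

For $U\subseteq V$, let $g(U)$ be the least number of guards with which we can ensure that some guard ends on $c(y)$ whenever $c(y)\in U$. The function $g$ is subadditive. Sending guards at step $0$ shows that $g(U)\le|U|$.

**Lemma 6.** *If $m>|V|+n$, then $g(V)>n$.*

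*Proof.* Suppose that guards $x_1,\dots,x_n$ suffice. Fix a point $z_\alpha$ of each color $\alpha$. Choose a label $a$ different from the root labels of all the $x_i$ and $z_\alpha$.

Each guard has a current position, initially $x_i$. When it is sent to $\alpha$ at step $t$, move it to a point $z$ with $z|t=x_i|t$ and $c(z)=\alpha$. If $t=0$, use $z_\alpha$.

Build $y$ as the game proceeds. Give its root the label $a$. After step $t$, for each word $w$ of length $t$, let $y(iw)$ be the label of $w$ in the current position of guard $i$. This determines $y|(t+2)$ in time for the next step. By the choice of $a$, each of these finite labelings extends to a point of $X$.

Later moves preserve the labels already copied. So $y\in X$, and $f_i(y)$ is the final position of guard $i$. Some guard ends on $c(y)$, which gives $c(f_i(y))=c(y)$. This is a contradiction. ∎

**Proposition 7.** *For every integer $r\ge6$ there is $Q$, depending only on $r$, such that every set of $Q$ colors has a nonempty subset $U$ with $g(U)\le 2|U|/r$.*

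**Proof of Theorem B from Proposition 7.** Take $r\ge\max\{6,4C\}$, $n\ge2Q$ and $m=\lfloor Cn\rfloor+n+1$. Suppose that $|V|\le Cn$. Repeatedly remove sets $U$ given by the proposition until fewer than $Q$ colors remain. Subadditivity gives
$$g(V)\le 2|V|/r+Q\le n,$$
contradicting Lemma 6. ∎

### 5.2. A selection lemma

The next lemma is a weak form of the stable committee theorem of Jiang, Munagala and Wang [JMW]. We include a proof.

**Lemma 8.** *Let $U$ be a set of $L\ge1$ colors, and let $h\ge1$ be an integer. There is a nonempty set $Z$ of at most $h(\log_2L+1)$ points with the following property. For every $y$, at most $2L/h$ colors $\alpha\in U$ satisfy $\tau_y(\alpha)>\max_{z\in Z}\tau_z(\alpha)$.*

*Proof.* Consider the zero-sum game in which one player picks $z_1,\dots,z_h$ and the other picks $y$. The payoff to the second player is the number of $\alpha\in U$ with $\tau_y(\alpha)>\max_i\tau_{z_i}(\alpha)$. The game is finite once points with equal vectors $\tau$ are identified.

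Against any distribution for $y$, sample the $z_i$ independently from the same distribution. By symmetry, the expected payoff is at most $L/(h+1)$. The minimax theorem therefore gives a random tuple $(z_1,\dots,z_h)$ with expected payoff at most $L/h$ against every $y$.

Let $\mu(\alpha)$ be a median of $\max_i\tau_{z_i}(\alpha)$. Each $\alpha$ with $\tau_y(\alpha)>\mu(\alpha)$ contributes at least $1/2$ to the expected payoff. So there are at most $2L/h$ such colors.

Take $\lfloor\log_2L\rfloor+1$ independent copies of the tuple, and let $Z$ be the set of their entries. For each $\alpha$, the probability that $\max_{z\in Z}\tau_z(\alpha)<\mu(\alpha)$ is less than $1/L$. Hence some choice of $Z$ reaches $\mu(\alpha)$ for every $\alpha\in U$. ∎

### 5.3. Proof of Proposition 7

Put
$$K=r(r+1),\qquad L=K^4,\qquad M=r^{L+1}.$$
There is a finite $r$-regular graph $\Gamma$ with no cycle of length at most $M$ [ES]. Let $N$ be its number of edges. Then $N>M$, and $\Gamma$ has $2N/r$ vertices.

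For a set $S$ of at least two colors, let
$$\lambda(S)=\max_{x\in X}\ \min_{\alpha\in S}\tau_x(\alpha).$$
This is the last time at which all of $S$ can be alive for one point. It is finite, and it does not increase when $S$ is enlarged.

Order the given $Q$ colors. For large $Q$, Ramsey's theorem gives a subset $W$ of size $N+2M$ with the following property. For $R,S\subseteq W$ with $|R\cup S|\le M+r$, whether $\lambda(R)<\lambda(S)$ holds depends only on the order pattern of $(R,S)$.

To obtain $W$, classify each $(M+r)$-set by all such comparisons among its subsets. Take a homogeneous set of size $N+3M+r$. Then discard its last $M+r$ elements, which serve to pad smaller patterns. The required $Q$ depends only on $r$.

Write $R\prec S$ if all of $R$ precedes all of $S$. After reversing the order if necessary,
$$\lambda(R)\le\lambda(R')\quad\text{for all $r$-sets }R\prec R'\text{ in }W. \tag{2}$$
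Let $W_0$ consist of the middle $N$ elements of $W$.

**Case 1: $\lambda(R)\ge\lambda(S)$ for all $r$-sets $R$ and all $M$-sets $S$ in $W_0$.**

Let $t$ be the largest value of $\lambda$ on $M$-subsets of $W_0$. Identify $W_0$ with the edge set of $\Gamma$. For each vertex, choose a guard for which the $r$ incident edges are alive at time $t$.

Fewer than $M$ edges satisfy $\tau_y(\alpha)>t$, so these edges form a forest. We can therefore assign them distinct endpoints. At step $t$, send the guards at those endpoints to their assigned edges. This shows $g(W_0)\le2N/r$.

**Setup for the remaining cases.** Now suppose that $\lambda(R_0)<\lambda(S_0)$ for some $r$-set $R_0$ and $M$-set $S_0$ in $W_0$. Let $R_1$ consist of the first $r$ elements of $W$. Then $R_1\prec S_0$, and (2) gives $\lambda(R_1)<\lambda(S_0)$. By homogeneity,
$$\lambda(R)<\lambda(S)\quad\text{whenever }R\prec S\text{ in }W,\ |R|=r,\ |S|=M. \tag{3}$$

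Name the elements of $W$ as $1,2,\dots$ in order. For $1\le j\le M$, put $T_j=\lambda(\{j,\dots,M+1\})$. Then $T_1\le\dots\le T_M$, and the following hold.

* **(a)** There is a point $x_j$ for which $j,\dots,M$ are all alive at time $T_j$.
* **(b)** For every point, fewer than $r$ of the colors $1,\dots,j-1$ are alive at time $T_j$.

Statement (a) is immediate. For (b), let $R$ be an $r$-set below $j$. Then $j\ge2$, so (3) gives $\lambda(R)<\lambda(\{j,\dots,j+M-1\})\le T_j$.

Call a nonempty integer interval $[j,\alpha]\subseteq[1,M]$ *good for $x$* if $\tau_x(\alpha)\ge T_j$.

**Case 2: no point has $L$ pairwise disjoint good intervals.**

Let $U=\{1,\dots,M\}$. Use the guard $x_j$ for each positive multiple $j\le M$ of $r$, and let these guards act in increasing order of $j$. At step $T_j$, send $x_j$ to the least color in $[j,M]$ that is alive for $y$ at time $T_j$ and has not been taken by an earlier one of these guards, if such a color exists. This is allowed by (a).

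Suppose that $\gamma=c(y)$ lies in $[r^L,M]$ and is not taken. Since $\gamma$ is always alive for $y$, every guard $x_j$ with $j\le\gamma$ takes a color in $[j,\gamma)$.

For $1\le e\le L$, there are $r^{e-1}$ guards with $\gamma-r^e<j\le\gamma$. They take distinct colors below $\gamma$. So one of them, $x_j$, takes a color $\alpha\le\gamma-r^{e-1}$. The interval $[j,\alpha]$ is good for $y$ and lies in
$$(\gamma-r^e,\ \gamma-r^{e-1}].$$
These $L$ ranges are disjoint, contrary to the case assumption.

Cover the first $r^L$ colors by $r^L$ additional guards sent at step $0$. Then $g(U)\le M/r+r^L=2M/r$.

**Case 3: some point $x$ has $L$ pairwise disjoint good intervals.**

List them from left to right as $[j_i,\alpha_i]$. Put $U=\{\alpha_1,\dots,\alpha_L\}$ and $s(\alpha_i)=T_{j_i}$. Then $\tau_x(\alpha)\ge s(\alpha)$ for all $\alpha\in U$. We also have:

* **(c)** For every $y$ and $t$, at most $r$ colors $\alpha\in U$ with $s(\alpha)\le t$ are alive for $y$ at time $t$.

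To see this, take the largest $i$ with $s(\alpha_i)\le t$, if there is one. The colors $\alpha_1,\dots,\alpha_{i-1}$ lie below $j_i$, so by (b) fewer than $r$ of them are alive at time $t$.

Apply Lemma 8 with $h=K^2$. Since $K\ge42$, it gives a set $Z$ with
$$|Z|\le K^2(4\log_2K+1)\le K^3.$$
Put $\theta(\alpha)=\max_{z\in Z}\tau_z(\alpha)$. For every $y$, at most $2K^2$ colors of $U$ satisfy $\tau_y(\alpha)>\theta(\alpha)$.

Group the colors of $U$ according to a point of $Z$ that attains $\theta$, and cut the groups into *blocks* of size at most $K$. This can be done with at most $L/K+|Z|\le2K^3$ blocks. Each block $B$ has a point $z_B$ with $\tau_{z_B}=\theta$ on $B$. As guards, use $r$ copies of $z_B$ for each block $B$, together with $2K^3$ copies of $x$.

Say that $B$ is *triggered* at the first step $t$ at which some $\alpha\in B$ satisfies $\theta(\alpha)\le t<\tau_y(\alpha)$. At that step, send a guard to every $\beta\in B$ with $\tau_y(\beta)>t$, as follows.

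* If $s(\beta)\le t$, send a copy of $z_B$. This is allowed because $\theta(\beta)\ge t$; otherwise $B$ would have been triggered earlier. By (c), the $r$ copies suffice.
* If $s(\beta)>t$, send a copy of $x$. This is allowed because $\tau_x(\beta)\ge s(\beta)$. At most $2K^2$ blocks are ever triggered, so the $2K^3$ copies suffice.

Suppose that $c(y)\in B$, and recall that $\tau_y(c(y))=\infty$. If $B$ is triggered, a guard is sent to $c(y)$. Otherwise $\theta(c(y))=\infty$. Then $c(z_B)=c(y)$, and the unsent guards of $B$ end on $c(y)$. Therefore
$$g(U)\le(2r+2)K^3=2L/r.$$

The three cases are exhaustive. This proves Proposition 7, and with it Theorem B. ∎
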